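\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
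\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bj}{\mathbf j}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pExp}{Exp}

\title{Poincar\'e polynomials of character varieties of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for the adjoint groups of types $D_4$, $D_5$ and $E_6$ the Poincar\'e polynomial of the generic character variety of a surface of genus $g$ with $n\geq 1$ punctures is a finite sum of exponentials in $g$, as it is for $\GL_N$ by the formula of Hausel, Letellier and Villegas. The proof is a recursion which determines all Betti numbers from local series that do not depend on the surface.
\end{abstract}

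\maketitle

\section{Introduction}
Let $G$ be a complex semisimple group with maximal torus $T$, and let $n\geq1$. Fix $\beta_1,\ldots,\beta_n\in X_*(T)\otimes\R$ which are \emph{generic}, in the sense that $1$ and all their coordinates are linearly independent over $\Q$. The character variety of a surface of genus $g$ with $n$ punctures is
\[
\cM_g=\Big\{(A_i,B_i,C_j)\in G^{2g+n}:\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^nC_j=1,\quad C_j\sim e^{2\pi\sqrt{-1}\beta_j}\Big\}/\!\!/G,
\]
and its Poincar\'e polynomial is $P_g(v)=\sum_i(-v)^i\dim H^i(\cM_g,\Q)$.

For $\GL_N$ the cohomology of generic character varieties is governed by the kernel
\begin{equation}\label{eq:HLV}
\sum_\lambda\frac{N_\lambda(u;q,t)^g}{N_\lambda(1;q,t)}\prod_{j=1}^n\tilde H_\lambda[X_j;q,t]
\end{equation}
of \cite{HLV}. Here $\tilde H_\lambda$ is the modified Macdonald polynomial and $N_\lambda$ is a product over the cells of $\lambda$. Mellit proved that the suitably normalized logarithm of \eqref{eq:HLV} has polynomial coefficients \cite{M1}. Then, building on the work of Schiffmann \cite{Sch}, he proved that it specializes to the Poincar\'e polynomials \cite{M2}. The genus enters \eqref{eq:HLV} only as an exponent, so finitely many data describe the Betti numbers in all genera.

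For other groups, which are needed for instance in the Langlands program, much less is known. The points of $\cM_g$ over finite fields were counted in \cite{KNWG}, where finding an analogue of \eqref{eq:HLV} is posed as an open problem. These counts do not give Betti numbers, because the cohomology is not pure. We know of no published determination of the Betti numbers in all genera for a group which is not of type $A$. The first question is whether a finite formula of the shape \eqref{eq:HLV} exists at all.

\begin{thm}\label{thm:main}
Let $G$ be the adjoint group of type $D_4$, $D_5$ or $E_6$. For every $n\geq1$ and generic $\beta_1,\ldots,\beta_n$ the series $\sum_gP_g(v)\,x^g$ is a rational function of $v$ and $x$. Equivalently, there are finitely many algebraic functions $N_i(v)$, and polynomials $c_i$ whose coefficients are algebraic functions of $v$, such that for all large $g$
\[
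P_g(v)=\sum_ic_i(g)\,N_i(v)^g.
\]
\end{thm}

Betti numbers are generically constant in algebraic families, so the same holds for very general semisimple conjugacy classes. The proof is a recursion which determines $P_g$ from $g$ and from certain local series, independent of the surface. We do not evaluate these series, so we do not obtain a closed expression for the $N_i$. We also do not treat the weight filtration, or the groups $F_4$, $E_7$, $E_8$; Remark \ref{rem:limits} explains what is missing for them. The proof has two parts.

\subsection{Wall-crossing}
By Hitchin's method \cite{Hit}, $P_g$ is a sum over the fixed loci of $\Gm$ on the moduli space of parabolic Higgs bundles. Each fixed locus comes from a grading $\fg=\bigoplus\fg_i$. It parametrizes bundles for the group $H$ with Lie algebra $\fg_0$, together with a section in the representation $V=\fg_1$. As was done for $\GL_N$ in \cite{GHS}, we move the stability parameter to infinity. If $F(y,v)$ is the generating polynomial of the fixed loci, with $y$ recording the degree, this gives
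\begin{equation}\label{eq:intro}
Z(y,v)=F(y,v)+(\text{terms coming from Levi subgroups}).
\end{equation}
Here $Z$ counts sections which generically lie in the open orbit $H/S\subset V$. If $S$ is connected, then $Z$ is zero or is computed by an Euler product, and this is all that happens for $\PGL_N$.

If $S$ is not connected, $Z$ counts ramified coverings of the curve and is not an Euler product. For $E_6$ the two essential cases are the spaces of $2\times2\times2$ and of $2\times3\times3$ boxes. They describe line bundles on double and triple coverings \cite{WY,Bha}.

\subsection{A Lefschetz bound}
In these cases we add $b=1$ or $2$ vectors to $V$, so that the stabilizer becomes finite. The resulting representations come from gradings of $E_6$ and $E_7$. We show that the new series $Z$, suitably normalized, vanishes to order $b$ at $v=0$ and $v=\infty$, in every genus (Theorem \ref{thm:bound}). The proof balances two facts. Artin's vanishing theorem gives the bound with a loss of $v^{-r}$, where $r$ is the rank of $H$, which enters as a bound for the global dimension of a graded Hecke algebra. The functional equation of Denef and Meuser for a local factor gains exactly $v^r$.

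A rational function of $v$ which is bounded at $0$ and $\infty$ is determined by its principal parts and its value at $v=1$. The principal parts are read off from \eqref{eq:intro}, and the value at $1$ is an Euler characteristic. The unknown contribution of the original $V$ is itself a residue of $Z$. The extra vanishing of order $b$ is just enough to remove this circularity.

\section{Notations}

\subsection{Recurrent sequences}
Let $R$ be a commutative ring. A sequence $(a_g)$ in an $R$-module is \emph{recurrent} over $R$ if for large $g$ it is annihilated by a monic polynomial in the shift $g\mapsto g+1$ with coefficients in $R$. This property is preserved by linear combinations, by linear maps, by products, and by replacing $R$ with a subring over which it is finite.

Usually $R=\Q(v)[\Pi]$ for a finitely generated abelian group $\Pi$, whose elements we write as $y^d$. We evaluate the torsion of $\Pi$ at characters and treat $R$ as a ring of Laurent polynomials. By Fatou's lemma, a sequence of rational functions with a common denominator which is recurrent over some field containing $R$ is recurrent over $R$.

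\subsection{Weights}
For each $g\geq2$ fix a smooth projective complex curve $C$ of genus $g$ with a reduced divisor $D=x_1+\cdots+x_n$. For a mixed sheaf $\cF$ on a Deligne--Mumford stack $X$ put
\[
e(X,\cF)=\sum_{i,k}(-1)^iv^k\dim\operatorname{gr}^W_kH^i_c(X,\cF).
\]
After reduction modulo a general prime, the weighted number of $\F_{q^m}$-points is a \emph{counting function} $m\mapsto\sum c_\alpha\alpha^m$. One obtains $e(X,\cF)$ from it by replacing each $\alpha$ of weight $k$ with $v^k$. This is a homomorphism of $\lambda$-rings. So an identity among finitely many polynomials $e$ can be checked by counting points, with $q$ in place of $v^2$, and we do this freely. When counting we assume that the characteristic is large and that all groups are split. We write $E$ for the function field and $\A$ for its adeles.

\begin{lem}\label{lem:euler}
Let $\Gamma$ be a finite abelian group. Let $w$ be a power series in $y$ with constant term $1$, whose coefficients are sums of counting functions times characters of $\Gamma$. Take a $\Gamma$-torsor on $C$, and let $w_x$ be $w$ evaluated at the residue field and the Frobenius element of $x$, and at $y^{\deg x}$. Then the weight series of $\prod_{x\notin D}w_x$ has the form $c_0c_1^g$. The series $c_0,c_1$ depend only on $w$, $n$, the geometric monodromy group, and the Frobenius elements at the $x_j$.
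\end{lem}
\begin{proof}
Write $w=\pExp[\sum_\omega\ell_\omega\,\omega]$, where $\pExp$ is the plethystic exponential and $\omega$ runs over the characters. The product is $\pExp[\sum_\omega\ell_\omega\,H_c^*(C\setminus D,\omega)]$, and $e(C\setminus D,\omega)$ is an affine function of $g$.
\end{proof}

\subsection{Graded pairs}
All our groups are simply laced. We identify $\ft=X_*(T)\otimes\R$ with its dual so that roots have square $2$.

\begin{defn}
A \emph{pair} is a semisimple group $G$ with a set of marked nodes in its Dynkin diagram. The sum $h$ of the corresponding fundamental coweights grades $\fg$. We put
\[
H=Z_G(h),\qquad V=\fg_1,\qquad\Pi=\pi_1(H).
\]
\end{defn}

By Vinberg, $H$ has finitely many orbits on $V$. Denote the open one by $V^\circ=H/S$. For a subgroup $L\supset T$ let $\fz_L\subset\ft$ be spanned by its central cocharacters. Let $\cC\subset\fz_H$ be the cone on which all weights of $V$ are positive.

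An element $\lambda\in\ft$ defines a parabolic subgroup $P_\lambda\subset H$, subspaces $V^{\lambda\geq0}\supset V^{\lambda>0}$, and a Levi subgroup $L=Z_G(\lambda)$. If the induced grading on the Lie algebra of $L/Z(L)^\circ$ is generated in degrees $0,\pm1$, it defines a pair, called a \emph{Levi subpair}. Otherwise some further central cocharacter acts trivially in degree $1$. In that case all moduli spaces below are empty by genericity, and we ignore $L$.

A point $x\in V$ is \emph{$\theta$-semistable} if $\langle\theta,\lambda\rangle\geq0$ whenever $V^{\lambda\geq0}$ meets its orbit. Equivalently, some semi-invariant whose weight is a positive multiple of $\theta$ does not vanish at $x$.

\begin{lem}\label{lem:regular}
\textup{(i)} The $h$-semistable locus is empty, unless $2h$ is the neutral element of an $\mathfrak{sl}_2$-triple through a point of $V^\circ$. In that case the locus is $V^\circ$, and $S$ is the reductive centralizer of an even nilpotent element. We then call the pair \emph{regular}.

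\textup{(ii)} If $S$ has a character of infinite order, the $\theta$-semistable locus is empty for general $\theta\in\cC$.
\end{lem}
\begin{proof}
(i) Include $x$ in a triple with neutral element $h_x\in\fh$. Then $\lambda=h_x/2-h$ fixes $x$, and $\langle h,\lambda\rangle=-|\lambda|^2$. If $\lambda=0$, the orbit of $x$ is open, and a product of powers of the determinants of $(\operatorname{ad}x)^{2i}:\fg_{-i}\to\fg_i$ is the required semi-invariant.

(ii) The character extends to $H$ because $\operatorname{Pic}V^\circ=0$. So a general $\theta$ is nontrivial on $S^\circ$.
\end{proof}

\section{Wall-crossing}\label{sec:wall}

\subsection{Objects and stability}
For $\gamma\in\ft$ let $V_{\gamma,\geq0}\supset V_{\gamma,>0}$ be the lattices in $V((z))$ spanned by the $z^m\fg_\alpha$ with $\langle\alpha,\gamma\rangle+m\geq0$, resp.\ $>0$. Let $H_\gamma$ be the reductive quotient of the parahoric subgroup at $\gamma$. It acts on $V_\gamma=V_{\gamma,\geq0}/V_{\gamma,>0}$ with finitely many orbits.

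By \emph{local data} we mean generic $\beta_1,\ldots,\beta_n$ and, for each $j$, a point $\gamma_j$ in the closure of the $H$-alcove of $\beta_j$ and an orbit in $V_{\gamma_j}$ with an irreducible equivariant local system. Let $\phi_j$ be the trace function of this local system, viewed as a function on $V((z))$.

An \emph{object} is an $H$-bundle $\mathcal E$ with Iwahori structure of type $\beta_j$ at $x_j$, together with a section $\varphi$ of $\mathcal E(V)\otimes\Omega_C(D)$ over $C\setminus D$ which lies in $V_{\gamma_j,\geq0}$ near $x_j$. It is counted with weight $\prod_j\phi_j(\varphi)$. It has a degree $d\in\Pi$.

A \emph{filtration} of an object is $\lambda\in\ft$ with a reduction of $\mathcal E$ to $P_\lambda$ such that $\varphi\in V^{\lambda\geq0}$. The associated graded object has a degree $\tilde d\in\pi_1(H\cap L)$ and Iwahori structures of types $w_j\beta_j$, with $w_j$ in the Weyl group of $H$. For $\theta\in\fz_H$ put
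\[
\deg(\lambda)=\Big\langle\tilde d+\sum_jw_j\beta_j,\ \lambda\Big\rangle,\qquad\mu_\theta(\lambda)=\deg(\lambda)-\langle\theta,\lambda\rangle.
\]
The object is \emph{$\theta$-semistable} if $\mu_\theta\leq0$ on all filtrations. For rational $\theta$ it is then stable, by genericity. The \emph{type} of a graded object with respect to $\theta$ is the projection of $\tilde d+\sum w_j\beta_j-\theta$ to $\fz_L$.

The filtrations of an object form a convex cone in the building of $H$ over $E$, and $\mu_\theta$ is concave on this cone \cite{Beh,HS}. We use two standard consequences, see \cite{HL}. First, if $\mu_\theta$ takes a positive value, then $\mu_\theta(\lambda)/|\lambda|$ is maximal on a unique ray. This Harder--Narasimhan filtration is characterized by two conditions: its graded object is semistable for $L/Z(L)^\circ$, and its type is a positive multiple of $\lambda$. Second, an object with a filtration of type $0$ is semistable if and only if the graded object is.

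Let $N_d(\theta)$ be the polynomial $e$ of the stack of $\theta$-stable objects of degree $d$, with the given local systems. Put $\varepsilon=\sum_j|\beta_j-\gamma_j|$. We call a rational $\theta_0\in\fz_H$ \emph{admissible} if $\theta_0-2\varepsilon h\in\overline\cC$. This condition is inherited by Levi subpairs. From now on
\[
\theta=\theta_0+s\theta_1,\qquad\text{$\theta_0$ admissible,\quad $\theta_1\in\cC$ rational,\quad $s\geq0$.}
\]

\begin{lem}\label{lem:bounded}
\textup{(i)} For bounded $s$ the semistable objects of all degrees form a bounded family.

\textup{(ii)} For each $d$ only finitely many $s$ admit strictly semistable objects. For $s$ beyond these, an object is stable if and only if the generic value of $\varphi$ is $\theta_1$-semistable and $\mu_{\theta_0}(\lambda)<0$ for all nonzero filtrations with $\langle\theta_1,\lambda\rangle=0$.
\end{lem}
\begin{proof}
(i) Let $\nu$ be the Harder--Narasimhan type of $\mathcal E$, and choose simple roots $\alpha_i$ of $G$ for which it is dominant. If $\langle\alpha_i,\nu\rangle$ is large, the fundamental coweight $\omega_i$ is a filtration. Then $\langle\nu,\omega_i\rangle$ is bounded above, and so is $\langle\alpha_i,\nu\rangle$.

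(ii) Suppose that the generic value is $\theta_1$-unstable. Let $\lambda$ be its Kempf filtration, normalized by $\langle\theta_1+\lambda,\lambda\rangle=0$. There are finitely many such $\lambda$ up to conjugacy. The graded point is $(\theta_1+\lambda)$-semistable \cite{RR}, so a semi-invariant gives a nonzero section of a line bundle. Hence $\deg(\lambda)$ is bounded below in terms of $d$, and the object is unstable for $s>s(d)$.

The graded object of a strictly semistable object has filtrations $\pm\lambda$, and $\langle\theta_1,\lambda\rangle\neq0$ by genericity. So it can exist only for $s\leq s(d)$. Now use (i).
\end{proof}

Call an object \emph{unobstructed} if no nonzero section $\psi$ of $\mathcal E(\fg_{-1})$, lying in $(\fg_{-1})_{\gamma_j,\geq0}$ near each $x_j$, commutes with $\varphi$.

\begin{lem}\label{lem:unobstructed}
Semistable objects are unobstructed.
\end{lem}
\begin{proof}
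Let $\lambda$ be the Jacobson--Morozov cocharacter of $\psi$ at the generic point. It is a filtration, since the centralizer of $\psi$ lies in $\fg^{\lambda\geq0}$. The determinants of the powers of $\operatorname{ad}\psi$ show that $\deg(\lambda)\geq0$ if it is computed with $\gamma_j$ in place of $\beta_j$. So $\deg(\lambda)\geq-\varepsilon|\lambda|$.

Over $\C$ the triple is conjugate to one with $\lambda=[\psi,\psi^*]$. Therefore $\langle\theta',\lambda\rangle=\langle[\theta',\psi],\psi^*\rangle<0$ for $\theta'\in\cC$. Moreover $\langle h,\lambda\rangle=-|\lambda|^2/2$. Thus
\[
\mu_\theta(\lambda)\geq\mu_{\theta_0}(\lambda)\geq\varepsilon(|\lambda|^2-|\lambda|)\geq0,
\]
and $\mu_{\theta_0}(\lambda)\neq0$ by genericity.
\end{proof}

\begin{lem}\label{lem:extensions}
The weighted number of filtered objects with a given unobstructed graded object $(\mathcal E_0,\varphi_0)$ is
\[
q^{\chi(\tilde d)}\prod_j\phi_j^\lambda(\varphi_0),\qquad\phi_j^\lambda(x)=\int_{V^{\lambda>0}((z))}\phi_j\big(w_j^{-1}(x+x')\big)\,dx',
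\]
where $\chi$ is an affine function of $\tilde d$ and $g$. The functions $\phi^\lambda_j$ are linear combinations of functions of local data for the Levi subpair, with coefficients independent of $C$.
\end{lem}
\begin{proof}
Let $U$ be the unipotent radical of $P_\lambda$, and let $\phi$ be the function on $V(\A)$ defined by $\mathcal E_0$ and the local data. The number is
\[
\int_{U(E)\backslash U(\A)}\ \sum_{x\in V^{\lambda>0}(E)}\phi\big(u^{-1}(\varphi_0+x)\big)\,du.
\]
We replace the sum over each weight space $V^{\lambda=i}(E)$ by an integral over $V^{\lambda=i}(\A)$, starting with the largest $i$. By Poisson summation the error is a sum over nonzero sections $\psi$ as above, of weight $-i$. Modulo higher weights, the weight $i$ part of $U$ acts by translations by $[\fh^{\lambda=i},\varphi_0]$. Integration over it kills all terms with $[\psi,\varphi_0]\neq0$, so the error is zero.

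The remaining volumes are given by the Riemann--Roch theorem. Finally, up to a power of $q$, $\phi_j^\lambda$ is the trace function of an equivariant complex on a space with finitely many orbits.
\end{proof}

\subsection{The formula}
Consider the generating series
\[
F=\sum_{d\in\Pi}N_d(\theta_0)\,y^d,\qquad Z=\sum_{d\in\Pi}N_d(\theta_0+\infty\,\theta_1)\,y^d.
\]
By Lemma \ref{lem:bounded}, $F$ is a Laurent polynomial and $Z$ is well defined. Put $J=(1-v)^{2g}/(v^2-1)$, the class of a component of the Picard stack.

\begin{prop}[Wall-crossing]\label{prop:wall}
The difference $Z-F$ is a finite linear combination, with coefficients in $\Q(v)$ independent of $g$, of series
\begin{equation}\label{eq:chain}
J^\ell\sum_{\tilde d}v^{2\chi(\tilde d)}\,N^{L}_{\bar d}(\theta_0)\,y^d.
\end{equation}
Each series belongs to a chain of Levi subgroups $G\supset L_1\supset\cdots\supset L_\ell=L$ with $\dim\fz_{L_i}=i$, and to some local data for $L$. The sum runs over the $\tilde d\in\pi_1(H\cap L)$ whose type with respect to $\theta_0$ lies in the open cone spanned by the projections of $\theta_1$ to the $\fz_{L_i}$. The elements $d$ and $\bar d$ are the images of $\tilde d$ in $\Pi$ and in the corresponding group of the Levi subpair.
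\end{prop}
\begin{proof}
For a semistable object, the filtrations with $\mu_\theta=0$ form a convex cone made of rational faces. If its dimension were at least $2$, the span of one of these faces would contain a rational $\lambda\neq0$ with $\langle\theta_1,\lambda\rangle=0$. This contradicts genericity. So the cone is zero, a ray or a line.

The object is stable for $s+0$, resp.\ $s-0$, unless this cone contains a ray with $\langle\theta_1,\lambda\rangle<0$, resp.\ $>0$. So the jump of $N_d$ at $s$ is the signed count of filtered objects whose graded object is semistable of type $0$. By Lemmas \ref{lem:unobstructed} and \ref{lem:extensions} it is a combination of terms $Jv^{2\chi}N^{L_1}_{\bar d}(\theta)$.

Apply the same procedure to $N^{L_1}(\theta)-N^{L_1}(\theta_0)$, and so on. A sequence of walls $s_1>\cdots>s_\ell>s_{\ell+1}=0$ corresponds to the type $\sum_i(s_i-s_{i+1})\operatorname{pr}_{\fz_{L_i}}\theta_1$.
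\end{proof}

The group $\pi_1(H\cap L)$ contains $\Pi'\times X_*(Z(L)^\circ)$ with finite index, where $\Pi'$ consists of the elements orthogonal to $\fz_L$. On each coset, the sum over the second factor is a sum over the lattice points of a rational cone. So \eqref{eq:chain} sums to a rational function. Its denominator is a product of factors $1-v^ky^\mu$, with $\mu$ of infinite order, and does not depend on $g$. Apart from a factor exponential in $g$, it depends $\Q(v)[\Pi']$-linearly on the polynomial $F$ of $L$. Hence \eqref{eq:chain} is recurrent, both as a series and as a rational function, if that polynomial is.

\begin{defn}
A pair is \emph{good} if $F$ is recurrent for all local data and all admissible $\theta_0$.
\end{defn}

A product of good pairs is good.

\begin{cor}\label{cor:criterion}
Suppose that all proper Levi subpairs are good. Suppose that for every choice of local data one of the series $F$, $Z$ is recurrent for some $\theta_0,\theta_1$. Then the pair is good, and all series $Z$ are recurrent. This applies if the pair is not regular, or if $S$ has a character of infinite order.
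\end{cor}
\begin{proof}
Proposition \ref{prop:wall} also holds for a finite interval of values of $s$, with a simplex in place of the cone. Any two admissible points are joined to a common third point by such intervals. In the last two cases $Z=0$ for a suitable $\theta_1$, by Lemmas \ref{lem:regular} and \ref{lem:bounded}.
\end{proof}

\begin{example}
Let $G=\PGL_2$ with its node marked, so that $H=\Gm$ and $V=\C$. Take $\gamma_j=\beta_j\in(0,1)$ and $\theta=sh$. An object is stable if $\varphi\neq0$ and $d+\sum\beta_j<s$. So $Z=\sum_de(\Sym^{d+2g-2+n}C)\,y^d$, and $F$ is the part with $d+\sum\beta_j<0$. Proposition \ref{prop:wall} says that the other coefficients are $J(v^{2(d+g-1+n)}-1)$.
\end{example}

\subsection{Framings}
The next lemma goes in the opposite direction, from a pair to its subpairs. It is a form of the method of Thaddeus \cite{Th}.

Declare $b\leq2$ of the marked nodes to be \emph{framing nodes}. Then $V=V_0\oplus W_1\oplus\cdots\oplus W_b$, and the fundamental coweight $\lambda_i$ of the $i$-th framing node scales $W_i$. Put $k_i=\dim W_i$. The \emph{main} subpairs are those obtained by deleting a set of framing nodes, possibly empty.

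\begin{lem}\label{lem:framing}
Let $G$ be adjoint and $\theta_1=h$. Suppose that all Levi subpairs other than the main ones are good.

\textup{(i)} There is a recurrent rational function $Z'$, with denominator independent of $g$, such that
\[
(Z-Z')\prod_{i=1}^b(1-y^{\lambda_i})(1-v^{2k_i}y^{\lambda_i})
\]
is a Laurent polynomial in $y$.

\textup{(ii)} If $Z$ is recurrent for all local data, then all main subpairs are good.
\end{lem}
\begin{proof}
Let $Z'$ be the contribution of the chains which do not end in a main subpair. For a set $I$ of framing nodes let $Z_I$ be the contribution of the chains which delete $I$, with $Z_\emptyset=F$. At each step of such a chain the filtration is $\pm\lambda_i$, so we either integrate over $W_i$ or set it to zero. These operations commute. Adding $\lambda_i$ to $\tilde d$ increases $\chi$ by $k_i$ in the first case and by $0$ in the second.

If $|I|=2$, the two orders of deletion give two cones. They fill the quadrant spanned by $\lambda_1,\lambda_2$. Indeed, the projection of $h$ to this plane is $\sum(1-\langle\alpha_i,h_0\rangle)\lambda_i$, where $\alpha_i$ are the simple roots of the framing nodes and $h_0$ is the grading element of the subpair, and $\langle\alpha_i,h_0\rangle\leq0$. So $Z_I$ is a sum of geometric series with denominator $\prod_{i\in I}(1-y^{\lambda_i})(1-v^{2k_i}y^{\lambda_i})$. This proves (i).

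For (ii) use descending induction on $|I|$. Given local data for the subpair, lift $\beta_j$ and $\gamma_j$ so that $V_{\gamma_j}$ does not meet the $W_i$ with $i\in I$. By induction the sum of the $Z_{I'}$ with $|I'|\leq|I|$ is recurrent. Its iterated residue along $y^{\lambda_i}=1$, $i\in I$, is $\pm J^{|I|}$ times the polynomial $F$ of the subpair. So this polynomial is recurrent, and Corollary \ref{cor:criterion} applies.
\end{proof}

\section{Connected stabilizers}
Call a regular pair \emph{Eulerian} if the corresponding adjoint pair has three properties: $S$ is connected and semisimple, the map $\pi_1(S)\to\pi_1(H)$ is injective, and every nonzero weight of $S$ on $\fg$ is proportional to a root of $S$.

\begin{prop}\label{prop:eulerian}
An Eulerian pair whose proper Levi subpairs are good is good.
\end{prop}
\begin{proof}
Take $\theta_1=h$. Let $Q$ be the generating series of all objects with generic value in $V^\circ$, stable or not. We first show that $Q$ is recurrent.

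Let $G$ be adjoint, and fix $x\in V^\circ$. The condition on $\pi_1$ and the Hasse principle \cite{Har2} imply that $H$ acts transitively on the points of $V^\circ$ over $E$ and over its completions. For an unramified character $\eta$ of $H(E)\backslash H(\A)$, the count of objects with weight $\eta$ is therefore
\[
\int_{S(E)\backslash H(\A)}\phi(u^{-1}x)\,\eta(u)\,du.
\]
This is zero unless $\eta$ is trivial on $S(\A)$. In that case it is the volume of $S(E)\backslash S(\A)$ times a product of local integrals. The volume is a constant times $q^{(g-1)\dim S}$ times a product of values of the zeta function of $C$ \cite{Har1}. The local integrals are Igusa integrals of the relative invariants, so their coefficients count jets. Taking $\eta=y^{\deg}$, we see from Lemma \ref{lem:euler} that $Q$ is recurrent.

If $G$ has centre $Z(G)\neq1$, the obstruction to lifting a bundle from the adjoint group lies in $H^2(C,Z(G))$. So $Q$ is a constant times the sum of the above integrals for $\eta=\omega\,y^{\deg}$, where $\omega$ runs over the dual group $H^1(C,X^*(Z(G)))$. After extending the base field we may assume that each $\omega$ has the same Frobenius element at all $x_j$. The number of $\omega$ with given Frobenius element and given geometric monodromy group is a combination of exponentials in $g$. So Lemma \ref{lem:euler} applies again.

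Now stratify the objects by Harder--Narasimhan filtrations, taken inside the convex cone of filtrations with $\langle h,\lambda\rangle=0$. By Lemma \ref{lem:bounded} the open stratum gives $Z$. For the other strata the generic value of the graded object is still $h$-semistable, so it lies in $V^\circ$. Hence the graded object is unobstructed, and $\lambda$ is conjugate into $S$. By the condition on weights, $\fz_L$ is the centre of a Levi subgroup of $S$.

Lemma \ref{lem:extensions} now expresses $Q-Z$ as a finite combination of series like \eqref{eq:chain}. They contain the coefficients of the series $Z$ of $L$, and the type ranges over a face of the Weyl chamber of $S$. Since $\fh\cong\mathfrak s\oplus V$ as $S$-modules, $\chi$ decreases along this face. So the sum over the face is a convergent geometric series in $v^{-1}$.

For fixed $d$ only finitely many $\bar d$ occur. Indeed, the Levi subpair has semisimple generic stabilizer, so up to torsion $\bar d$ is determined by the numbers of zeros of its relative invariants. These numbers are bounded in terms of $\langle h,d\rangle$. Thus $Q-Z$ is the image of recurrent series under linear maps, and $Z$ is recurrent.
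\end{proof}

\begin{cor}\label{cor:typeA}
If all simple factors of $G$ have type $A$, every pair for $G$ is good.
\end{cor}
\begin{proof}
Use induction on the rank. For a regular pair, either the Jordan blocks in some factor have different sizes, and $S$ has a character of infinite order, or the pair is Eulerian.
\end{proof}

\section{The Lefschetz bound}\label{sec:bound}

\subsection{Three pairs}
In this section and the next we consider the following adjoint pairs. Nodes are numbered as in Bourbaki, and representations are denoted by their dimensions.
\[
\begin{array}{c|c|c|c|c|c}
G&\text{marked}&\text{framing}&V_0&\bigoplus W_i&S\\\hline
E_6&1,4,6&1,6&2\otimes2\otimes2&2\oplus2&S_2\\
E_7&1,4,7&1&(2\otimes2\otimes3)\oplus3&2&S_2\\
E_7&4,7&7&2\otimes3\otimes3&3&S_3
\end{array}
\]
They are regular, and correspond to the distinguished orbits $E_6(a_3)$, $E_7(a_4)$, $E_7(a_5)$. The derived group of $H$ is $\SL_2^3$, $\SL_2^2\times\SL_3$ or $\SL_2\times\SL_3^2$, so it is simply connected. Let $r$ be the rank of $H$.

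A general point of $V_0$ is, respectively, the tensor $e_1^{\otimes3}+e_2^{\otimes3}$, the flag $\C\operatorname{diag}(1,-1)\subset\mathfrak{sl}_2$ in the space of $2\times2$ matrices, or a diagonal pencil of $3\times3$ matrices. In each case we find:
\begin{quote}
$(*)$ The stabilizer of this point is $\big(\prod_i\Gm^{k_i}\big)\rtimes S$. The torus acts on $\bigoplus W_i$ as the full diagonal torus, and $S$ permutes the coordinates of each $W_i$.
\end{quote}

Let $f_1,\ldots,f_c$ be the irreducible relative invariants. Number them so that for $i\leq b$ the invariant $f_i$ is the product of the coordinates of $W_i$ in $(*)$. The determinant of $\fh\to V$, $\xi\mapsto\xi x$, is $\prod f_i^{l_i}$, with $l_i=1$ for $i\leq b$. For $\delta\in\Z^c_{\geq0}$ put $|\delta|=\sum l_i\delta_i$.

Let $O=\C[[z]]$. Let $V(O)_\delta$ be the set of arcs on which $f_i$ has order $\delta_i$, and put $\cY_\delta=[V(O)_\delta/H(O)]$. An arc defines an $S$-torsor on the punctured disc, and so a conjugacy class in $S$. The part $\cY_{\delta,a}$ with monodromy $a$ is the quotient of a subvariety of the affine Grassmannian by the centralizer $Z_S(a)$. By the change of variables formula, for an invariant cylinder $Y\subset V(O)_\delta$ we have
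\begin{equation}\label{eq:measure}
e([Y/H(O)])=v^{2|\delta|}\,\mu(Y)/\mu(H(O)).
\end{equation}
Here $\mu$ is the motivic measure, specialized to weights. The same holds with a representation of $Z_S(a)$ as coefficients.

\begin{lem}\label{lem:semismall}
For $\delta\neq0$ we have $2\dim\cY_\delta\leq|\delta|-1$.
\end{lem}
\begin{proof}
We claim that for every nonzero $\lambda$ in the coroot lattice of $H$
\begin{equation}\label{eq:good}
\sum_{\alpha\in V}|\langle\alpha,\lambda\rangle|>\sum_{\alpha\in\fh}|\langle\alpha,\lambda\rangle|.
\end{equation}
Granting this, consider pairs of points of $\cY_\delta$ together with an isomorphism over the punctured disc. They form a stack of dimension $2\dim\cY_\delta$. Their relative position $\lambda$ lies in the coroot lattice. By \eqref{eq:measure} the stratum of $\lambda$ has dimension at most
\[
|\delta|+\dim\mathrm{Gr}^\lambda-\operatorname{codim}\big(V(O)\cap z^\lambda V(O)\big).
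\]
For $\lambda\neq0$ this is less than $|\delta|$ by \eqref{eq:good}. The stratum $\lambda=0$ is $\cY_\delta$ itself. The lemma follows.

To check \eqref{eq:good} we use $|u+w|+|u-w|=2\max(|u|,|w|)$. In the first case let $\lambda$ have weights $\pm p,\pm p',\pm p''$, with $p,p',p''\geq0$. The right side is $4(p+p'+p'')$. The space $V_0$ contributes at least this much, and twice as much if $p=p'=0$. The $W_i$ add $2p+2p'$.

In the second case let the weights be $\pm p$, $\pm p'$ and $u_1\geq u_2\geq u_3$. The right side is $4(p+p'+|u_1|+|u_3|)$. The left side is
\[
2p+\sum_{i=1}^3\big(2\max(p+p',|u_i|)+2\max(|p-p'|,|u_i|)+|u_i|\big).
\]
The terms $i=1,3$ are at least $p+p'+4|u_i|$, and the term $i=2$ is at least $2(p+p')+2|p-p'|$. This gives \eqref{eq:good} unless $p=p'=0$. In that case the left side is $5\sum|u_i|$.

In the third case write the weights on $V_0$ as $u_i-w_j\pm p$, with $u$ and $w$ increasing. We have $|u_i-w_j|+|u_j-w_i|\geq|u_i-u_j|+|w_i-w_j|$. So the terms with $i\neq j$ dominate the roots of $\SL_3^2$. The terms with $i=j$ give $2\sum\max(|u_i-w_i|,p)$, which exceeds $4p$ unless $p=0$ and $u=w$. In that case $W_1$ adds $\sum|u_i|>0$.
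\end{proof}

\subsection{Factorizable sheaves}
A \emph{sector} is a pair $j=(a,\sigma)$, where $a\in S$ is taken up to conjugacy and $\sigma$ is an irreducible representation of $Z_S(a)$. The trivial sector is denoted by $0$. Write $a=e^{2\pi\sqrt{-1}\gamma}$. Then $H_\gamma=H^a$, $V_\gamma=V^a$, and the open orbit in $V^a$ is $H^a/Z_S(a)$. So a sector defines a local datum.

Attach sectors $\bj$ to finitely many points of $C$. Let $X_d$ be the stack of objects with parahoric structures of types $\gamma$ at these points, with generic value in $V^\circ$, and such that $f_i(\varphi)$ has $d_i$ zeros. This is a stack of quasimaps from a fixed orbifold curve to $[V^\circ/H]=BS$. It is a proper Deligne--Mumford stack \cite{CCK}: after a base change the $S$-torsor extends over the generic point of the special fibre, and then the bundle and the section extend across the remaining points of the surface. The zeros of the $f_i$ give a map
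\[
X_d\to B_d=\prod_i\Sym^{d_i}C.
\]
The deformation complex $\fh\to V$ is quasi-isomorphic to a torsion sheaf. Hence $X_d$ is smooth of dimension $|d|$, and the evaluation map to $\prod[V^a/H^a]$ is smooth.

Let $U_d\to B_d^\circ$ be the part where the divisors avoid the marked points. By Lemma \ref{lem:semismall} this map is semismall. The direct image of the local system $\bigotimes\sigma$ is therefore a perverse sheaf $\cF_d$, up to a shift, and we normalize it to be pure of weight $0$. Similar small maps for coverings of degree at most $5$ were used by Chang \cite{Ch}. The factorization argument below is in the spirit of \cite{BFS,Saw}.

At each marked point we can extend $\cF_d$ either by zero or by the intermediate extension. We record these choices by the symbols $\Delta_j$ and $\IC_j$, and write $Z(\cdots)$ for $\sum_d(-1)^{|d|}y^de(B_d,\text{the extension})$. For example,
\[
Z(\Delta_\bj)=\sum_dy^dv^{-|d|}\,e\Big(U_d,\bigotimes\sigma\Big).
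\]
Since $B_d$ is projective, $Z(\IC_\bj)$ is invariant under $v\mapsto v^{-1}$.

\begin{lem}\label{lem:factor}
There is a matrix $\cP$ over $\Z[v^{-1}][[y]]$, independent of the curve and equal to $1$ at $y=0$, such that in each argument of $Z(\cdots)$ we have
\[
\IC_j=\sum_{j'}\cP_{jj'}\,\Delta_{j'}.
\]
An argument $\IC_0$ can be omitted, and $\cP_{0,(a,\sigma)}=\sum_\delta y^\delta v^{-|\delta|}e(\cY_{\delta,a},\sigma^*)$.
\end{lem}
\begin{proof}
Take a divisor with multiplicity $\delta$ at the marked point $x$, and a disc around $x$ which contains none of its other points. Over nearby divisors an object is glued from an object on the disc and an object on its complement, along an $S$-torsor on the boundary circle. So there $\cF=\bigoplus_{j'}\cG_{jj'}\boxtimes\cF_{j'}$. Here $\cG_{jj'}$ is the sheaf for $\PP^1$ with two marked points, and $\cF_{j'}$ is the sheaf for $C$ with $j'$ in place of $j$.

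All these sheaves are sums of intersection complexes of local systems with finite monodromy, so the isomorphism respects weights. It is compatible with shrinking the disc. Intermediate extension commutes with $\boxtimes$. We take for $\cP_{jj'}$ the generating series of the stalks of the extension of $\cG_{jj'}$ at the points $\delta x$. These stalks have weights at most $0$.

If $x$ is not marked, no summand of $\cF$ is supported on the divisors through $x$, by Lemma \ref{lem:semismall}. This gives the last two statements.
\end{proof}

\begin{lem}\label{lem:length}
The extension by zero at one marked point, with intermediate extensions at the others, is a perverse sheaf with weights at least $-r$.
\end{lem}
\begin{proof}
Let $\iota$ be the inclusion of the open orbit in $V^a$. We first show that the perverse sheaf $\iota_!\sigma$ has weights at least $-r$. Let $\mathbf L$ be the sum of all simple equivariant perverse sheaves on $V^a$, and put $\mathbf E=\Ext^*_{H^a}(\mathbf L,\mathbf L)$. The orbits have contracting slices, so $\mathbf L$ is pointwise pure and $\mathbf E$ is pure. The module $\Ext^*(\iota_!\sigma,\mathbf L)$ is simple and sits in degree $0$.

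By purity, the first page of the weight spectral sequence, with terms $\Ext^*(\operatorname{gr}^W_{-i}\iota_!\sigma,\mathbf L)$, is a projective resolution of this module. It is minimal, because its differentials come from $\Ext^1$; compare \cite{Ka}. So it is enough to show that the simple graded $\mathbf E$-modules have projective dimension at most $r$.

Now $V^a$ is a graded piece of the reductive Lie algebra $\fg^a$. The simple sheaves on it fall into mutually orthogonal blocks, each induced from a cuspidal local system \cite{Lu1,LY}. Adjoin to the $\Ext$ algebra of a block one polynomial variable, for equivariance under scaling. After completion, the result is Morita equivalent to a completion of a graded Hecke algebra \cite{Lu2}, \cite[Theorem A]{Sol}. The latter is a filtered deformation of the crossed product of a finite group with a polynomial ring in at most $r+1$ variables. So its global dimension is at most $r+1$, which gives the bound.

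Pull $\iota_!\sigma$ back to $X_d$, together with the intersection complexes of the local systems at the other points. Evaluation is smooth, so the weights are preserved. The direct image on $B_d$ is filtered by pure complexes of weights at least $-r$, so its perverse cohomology in degree $0$ has such weights. By the decomposition theorem our sheaf is a summand of it.
\end{proof}

\begin{cor}\label{cor:M}
The entries of $M=\cP^{-1}$ are polynomials in $v^{-1}$ of degree at most $r$ over $\Z[[y]]$.
\end{cor}
\begin{proof}
On $\PP^1$ with two marked points, the coefficient of $y^\delta$ in $M_{jj'}$ records the weights with which the skyscraper sheaf at $\delta x$ occurs in the extension of $\cG_{jj'}$ by zero.
\end{proof}

Let $*$ denote direct image under addition of divisors. Let $\cS_i=\bigoplus_m\Q_{\Sym^mC}[m]$, placed in the $i$-th factor of $B$ and normalized to weight $0$. The next lemma is an analogue of the Macdonald formula of \cite{MY,MS}.

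\begin{lem}\label{lem:split}
There is a pure perverse sheaf $\cF^\flat$ such that $\cF=\cS_1*\cdots*\cS_b*\cF^\flat$.
\end{lem}
\begin{proof}
Stratify $B^\circ$ by the multiplicities $\delta$ of the points. Since the map is semismall, $\cF$ is the sum of the intersection complexes of the local systems given by the top cohomology of the fibres over the relevant strata.

Consider a point where $f_i$, for some $i\leq b$, has a simple zero and the other invariants do not vanish. By $(*)$ the $S$-torsor is unramified there. The object is obtained from one without this zero by choosing one of the $k_i$ coordinates of $W_i$. So each such point contributes, inside the cohomology of the fibre, a tensor factor $\Q\oplus\rho$, the permutation representation of $S$.

Expand the product of these factors. Let $\cF^\flat$ be the sum of the terms in which $\rho$ is always chosen. A point at which $\Q$ is chosen has no monodromy around the other points. Since addition of divisors is a finite map, the formula follows.
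\end{proof}

\subsection{The local factor}
Let $K$ be the fraction field of $\Q[[y]]$. For $f\in\Q[v^{\pm1}][[y]]$ write $f=O(v^k)$ if $uf\in v^k\Q[v][[y]]$ for some $u\in\Q[v][[y]]$ not divisible by $v$. For $f\in K(v)$ this has the usual meaning.

\begin{lem}\label{lem:DM}
For every sector $j$ we have $\cP_{0j}=O(v^r)$.
\end{lem}
\begin{proof}
We follow Denef and Meuser \cite{DM}. By \eqref{eq:measure} we have $\cP_{0,(a,\sigma^*)}=I_{a,\sigma}/\mu(H(O))$, where
\[
I_{a,\sigma}=\sum_\delta y^\delta v^{|\delta|}\mu\big(V(O)_{\delta,a},\sigma\big).
\]
Put $m=\dim V=\dim H$, $N=|S|$ and $\delta_0=(\deg f_i)_i$, so that $|\delta_0|=m$. The group $H$ contains the scalars, so the $S$-torsor on $V^\circ$ descends to $\PP(V^\circ)$. Choose a log resolution of its complement in $\PP(V)$, with boundary components $E_i$, and put $E_I=\bigcap_{i\in I}E_i$.

Arcs with contact orders $\nu_i$ contribute $\prod\xi_i^{\nu_i}$, for certain monomials $\xi_i$ in $y$ and $v$. Their monodromy, and the local system on the space of their leading coefficients, depend only on the residues $\tau_i\in\{0,\ldots,N-1\}$ of the $\nu_i$ modulo $N$. Integration over the leading coefficients gives a factor $v^2-1$ for each $i$, and replaces the local system by its invariants under local monodromy. Sum the geometric series and pass from open to closed strata:
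\[
I_{a,\sigma}=\frac{(1-v^{-2})\,v^{2-2m}}{1-y^{\delta_0}v^{-m}}\sum_{\tau}\ \sum_{I\supset\operatorname{supp}\tau}c_{\tau,I}\prod_{\tau_i\neq0}\frac{(v^2-1)\,\xi_i^{\tau_i}}{1-\xi_i^N}\prod_{i\in I,\ \tau_i=0}\frac{v^2\xi_i^N-1}{1-\xi_i^N}.
\]
Here $c_{\tau,I}$ is the polynomial $e$ of the sheaf of invariants on $E_I$. This sheaf is an intersection complex, because the monodromy is finite and the boundary has normal crossings. So $c_{\tau,I}(v^{-1})=v^{-2\dim E_I}c_{\tau,I}(v)$. Also $c_{\tau,I}$ is unchanged if $(\tau,a)$ is replaced by $(-\tau,a^{-1})$.

Under $(y,v)\mapsto(y^{-1},v^{-1})$ each factor in the two products acquires $v^{-2}$, and a nonzero $\tau_i$ becomes $N-\tau_i$. Therefore $I_{a,\sigma}(y^{-1},v^{-1})=y^{\delta_0}v^mI_{a^{-1},\sigma}(y,v)$.

We have $\mu(H(O))=\prod(1-v^{-2e_i})$, where the $e_i$ are the degrees of the invariants of $H$, and $2\sum e_i=m+r$. So the inversion multiplies $\mu(H(O))$ by $(-1)^rv^{m+r}$. Hence
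\[
\cP_{0,(a^{-1},\sigma^*)}(y,v)=(-v)^r\,y^{-\delta_0}\,\cP_{0,(a,\sigma^*)}(y^{-1},v^{-1}).
\]
The rational function $\cP_{0,(a,\sigma^*)}$ is regular at $v=\infty$ by Lemma \ref{lem:factor}.
\end{proof}

\begin{thm}[Lefschetz bound]\label{thm:bound}
For every curve and all sectors $\bj$ we have $Z(\IC_\bj)=O(v^b)$.
\end{thm}
\begin{proof}
Mark one more point $x_0$. By Lemma \ref{lem:factor},
\[
Z(\IC_\bj)=\sum_j\cP_{0j}\,Z(\IC_\bj,\Delta_j).
\]
By Lemma \ref{lem:DM} it is enough to show that $Z(\IC_\bj,\Delta_j)\in v^{b-r}\Z[v][[y]]$.

Both kinds of extension commute with the convolution in Lemma \ref{lem:split}. The extension of $\cS_i$ by zero at $x_0$ has a constituent of weight $-1$. So by Lemma \ref{lem:length} the extension of $\cF^\flat$ has weights at least $b-r$. Since $B_d$ is projective, its cohomology in degree $i$ has weights at least $i+b-r$.

The divisors avoiding $x_0$ form an affine variety. So this cohomology vanishes for $i<0$, by Artin's theorem. Thus the series of $\cF^\flat$ lies in $v^{b-r}\Z[v][[y]]$. Each $\cS_i$ multiplies it by $(1-y_i)^{2g}/(1-vy_i)$.
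\end{proof}

\section{Reconstruction from the poles}\label{sec:poles}

\begin{lem}\label{lem:chi}
The series $Z(\Delta_\bj)|_{v=1}$ is recurrent over $K$.
\end{lem}
\begin{proof}
This series is the integral, with respect to the Euler characteristic, of the Euler characteristics of the stalks of $\cF$. The latter depend only on the genus, the sectors and the multiplicities of the divisor. Cut the surface along a circle which separates $x_1$ and one handle from the rest. The divisors meeting the circle contribute zero, because nonempty configuration spaces of a circle have Euler characteristic zero. On the other divisors the stalks factorize as in Lemma \ref{lem:factor}. So adding a handle acts on the index $j_1$ by a fixed matrix.
\end{proof}

\begin{thm}\label{thm:three}
Take one of the three pairs, and suppose that all its Levi subpairs other than the main ones are good. Then all main subpairs are good.
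\end{thm}
\begin{proof}
Since $S$ is finite, the series $Z$ of Section \ref{sec:wall} for $\theta_1=h$ counts all objects with generic value in $V^\circ$. Such an object is an $S$-torsor over $E$ together with an integral model at every place. So for any local data $Z$ is a linear combination of the $Z(\Delta_\bj)$, whose coefficients are series independent of $g$. Here we ignore the substitution $y^d\mapsto v^{|d|}y^d$ and a monomial factor exponential in $g$. For the local data given by sectors, $Z$ is a $\Q(v)$-multiple of $Z(\Delta_\bj)$. By Lemma \ref{lem:framing}(ii) it is enough to show that the vector
\[
\Phi=\prod_{i=1}^b(1-vy_i)(1-v^{-1}y_i)\cdot\big(Z(\Delta_\bj)\big)_\bj
\]
is recurrent.

By Proposition \ref{prop:wall}, $\Phi$ is rational, with denominator independent of $g$. We view it as a function of $v$ over $\overline K$. It has no poles at nonzero constants, because its coefficients in $y$ are Laurent polynomials in $v$.

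\emph{Step 1: the principal part of $\Phi$ at each nonconstant $v_0\in\overline K$ is recurrent over $\overline K$.} In the present variables the denominator in Lemma \ref{lem:framing}(i) is
\[
\prod_{i=1}^b\big(1-(vy_i)^{k_i}\big)\big(1-(v^{-1}y_i)^{k_i}\big).
\]
Its roots $v=y_i^{\pm1}$ are cancelled in $\Phi$. Away from its other roots the principal part comes from $Z'$, and is recurrent. So we may assume that $v_0=\omega y_i^{\pm1}$ for a root of unity $\omega\neq1$.

Write $y'=(y_{b+1},\ldots,y_c)$, and count points over $\F_q$. An $S$-torsor defines an \'etale algebra $E'/E$ of degree $k_i$. By $(*)$, the sum over the framings at a place $x$ is a product of Tate integrals for $E'_x$. Hence the local factor is $\prod_{i\leq b}\zeta_{E',x}$, taken in the variables $y_i/v$, times a power series in $y'$. Each coefficient of this series is a Laurent polynomial in $y_1,\ldots,y_b$, of degree bounded independently of $q$. Its constant term is $1$ for unramified torsors and $0$ for ramified ones.

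It follows that each coefficient of $Z(\Delta_\bj)$ in $y'$ is a finite sum of products $\prod_i\zeta_{E'}$ times Laurent polynomials of bounded degree. Suppose that the torsor is not geometrically trivial. As $k_i\leq3$, no factor of $E'$ then contains an extension of the constant field. So $\zeta_{E'}$ has poles only at $y_i=v^{\pm1}$, and these torsors do not contribute to the pole at $v_0$.

The geometrically trivial torsors are indexed by the conjugacy classes of $S$, and each contributes an Euler product. By Lemma \ref{lem:euler} its weight series is $c_0c_1^g$. By the description of the local factors, the coefficients in $y'$ of $(v-v_0)c_0$ and of $c_1$ are regular at $v_0$. Thus $\Phi$ has at most a simple pole at $v_0$, and its residue is a finite sum of exponentials in $g$.

\emph{Step 2: passage to intermediate extensions.} Put $\Psi=\cP^{\otimes n}\Phi$. This is the same vector with $\IC$ in place of $\Delta$. By Corollary \ref{cor:M} it is rational in $v$ over $K$, with denominator independent of $g$. It has no poles at nonzero constants, and $\Psi(v^{-1})=\Psi(v)$.

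If $\det M(v_0)\neq0$, the principal part of $\Psi$ at $v_0$ is recurrent by Step 1. By symmetry the same holds if $\det M(v_0^{-1})\neq0$. One of these two conditions always holds. Indeed, $\det M$ is a polynomial in $v^{-1}$ which is congruent to $1$ modulo the ideal $(y)$. So each of its roots is integral over $\Q[[y]]$ and lies in the radical of $(y)$. This cannot be true of both $v_0$ and $v_0^{-1}$.

\emph{Step 3.} By Theorem \ref{thm:bound}, $\Psi$ is regular at $v=0$, and by symmetry also at $v=\infty$. So $\Psi$ is the sum of its principal parts and a constant. Its value at $v=1$ is recurrent by Lemma \ref{lem:chi}, so the constant is recurrent as well. Hence $\Psi$ and $\Phi=M^{\otimes n}\Psi$ are recurrent.
\end{proof}

\begin{example}
The argument applies, with no marked points, to $H=\Gm$ and $V=W_1=\C$. Here $r=b=1$ and $\cP=(1-y/v)^{-1}=O(v)$. The function $\Psi=(1-vy)(1-y/v)Z$ has no poles, so it equals its value $(1-y)^{2g}$ at $v=1$. This is Macdonald's formula for the Betti numbers of $\Sym^dC$, recovered from their Euler characteristics. In general the Levi terms are evaluated at poles of the form $v^k=y^\mu$. This is why algebraic functions are allowed in Theorem \ref{thm:main}.
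\end{example}

\section{Character varieties}

\begin{prop}\label{prop:all}
Take a pair with $G$ adjoint and simply laced of rank at most $6$. If $G$ has type $D_6$, assume that the unmarked nodes form a subdiagram of $A_5$ or of $2A_2+A_1$. Then the pair is good.
\end{prop}
\begin{proof}
We may assume that $G$ is simple and not of type $A$. Regular pairs correspond to even nilpotent orbits, whose centralizers are listed in \cite{CM,Car}.

In type $E_6$ the group $S$ is disconnected for the orbits $A_2$, $D_4(a_1)$ and $E_6(a_3)$. For the other even orbits it either has a character of infinite order or is one of $E_6$, $G_2$, $\PGL_3$, $1$. In these four cases the pair is Eulerian.

In type $D$ all parts of the partition have the same parity. The group $S$ is disconnected for $[3^2,1^{2k}]$ and $[5,3,1^{2k}]$ with $k\geq1$, and for $[5,3^2,1]$, $[7,3,1^2]$, $[5^2,1^2]$. If $S$ is connected and semisimple, the pair is Eulerian, except possibly for $[4^2,2^2]$, $[3^3,1^3]$ and $[3^4]$. The assumption on $D_6$ excludes $[3^2,1^6]$, $[5^2,1^2]$, $[3^3,1^3]$ and $[3^4]$.

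This leaves $[7,3,1^2]$ and the pairs in the first column of the following table. Each of them is a main subpair of the pair described in the other columns.
\[
\begin{array}{l|c|c|c}
&G&\text{marked}&\text{framing}\\\hline
{[3^2,1^2],\ [5,3,1^2],\ E_6(a_3)}&E_6&1,4,6&1,6\\
{[5,3^2,1]}&E_7&1,4,7&1\\
D_4(a_1)\text{ in }E_6&E_7&4,7&7\\\hline
{[3^2,1^4]}&E_6&3,6&6\\
{[5,3,1^4]}&E_7&1,5,7&1\\
A_2\text{ in }E_6&E_7&2,7&7\\
{[4^2,2^2]}&D_7&1,3,7&1
\end{array}
\]
We use induction on the number of unmarked nodes, and then on the number of marked nodes. At each stage we treat the pairs of the table last. Pairs which are not in the table, other than $[7,3,1^2]$, are good by Corollary \ref{cor:criterion} and Proposition \ref{prop:eulerian}.

For $[7,3,1^2]$ the representation $(H,V)$ is the product of the one for $[5,3,1^2]$ with $(\Gm,\C)$. Stability at $s=\infty$ involves only $V^\circ$ and cocharacters of $S$, and these lie in the derived group of $H$. So $Z$ is the product of the two corresponding series, and Corollary \ref{cor:criterion} applies.

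Now take a row of the table, and a Levi subpair of the larger pair which is not a main one. It has rank at most $6$ and satisfies the assumption of the proposition. Either it has fewer unmarked nodes, or it is obtained by deleting marked nodes, including one which is not a framing node. In the second case one sees from the diagram that it has type $A$ or comes earlier in our order. So it is good.

For the first three rows we conclude by Theorem \ref{thm:three}. In the last four rows the generic stabilizer of $V_0$ has an open orbit in $W_1$ isomorphic to
\[
(\C^2\setminus0)^2,\qquad(\C^2\setminus0)^2,\qquad(\C^3\setminus0)^2,\qquad\C^2\setminus0,
\]
respectively. It is the orbit of a subgroup $\SL_2^2$, $\SL_2^2$, $\SL_3^2$ or $\SL_2$. This orbit is not affine, so the generic stabilizer of $V$ is not reductive. Thus the larger pair is not regular, and $Z=0$. We conclude by Lemma \ref{lem:framing}(ii).
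\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite{BGM}, $\cM_g$ is homeomorphic to the moduli space of stable parabolic $G$-Higgs bundles with weights $\beta_j$ and nilpotent residues. This is a symplectic orbifold. The group $\Gm$ acts on it by scaling the Higgs field, the symplectic form has weight one, and the Hitchin map is proper. So Morse theory gives, as in \cite{Hit},
\[
P_g(v)=\sum_Xv^{\dim\cM_g-2\dim X}\,e(X),
\]
where $X$ runs over the components of the fixed locus.

A fixed point determines a unique rational cocharacter $h$ of the automorphism group of the parabolic bundle with $[h,\varphi]=\varphi$. Let $G'\subset G$ be the subgroup generated by $\fg_0$ and $\fg_{\pm1}$. It has maximal rank, and it is semisimple by genericity. So there are finitely many possibilities for $h$ up to conjugacy.

The fixed point is an object for the pair $(G',h)$. Its local data have $\gamma_j=\beta_j$, with each $\beta_j$ replaced by a Weyl group translate. Thus $\theta_0=0$ is admissible. Since the Harder--Narasimhan filtration is unique, stability of the Higgs bundle is equivalent to $0$-stability of the object. The dimension of $X$ is an affine function of $d$ and $g$. Therefore $P_g$ is a finite sum of polynomials $F$, with $y$ specialized to powers of $v$, multiplied by factors $v^{c+c'g}$.

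For $G$ of type $D_4$, $D_5$ or $E_6$, every proper semisimple subgroup of maximal rank has type $A$. The possibilities are $4A_1$, $A_3+2A_1$, $A_5+A_1$ and $3A_2$. So all these polynomials $F$ are recurrent, by Corollary \ref{cor:typeA} and Proposition \ref{prop:all}. Hence $P_g$ is recurrent over $\Q(v)$.
\end{proof}

\begin{rem}\label{rem:limits}
Apart from normalizations, Section \ref{sec:wall} does not depend on the type of $G$. What is missing in general is a supply of framings. For example, the orbit $A_2$ has $S^\circ$ of type $A_2$, $A_5$ and $E_6$ in the groups $F_4$, $E_7$ and $E_8$ respectively, and $S/S^\circ$ acts by an outer automorphism. In these cases we know no framing which makes the stabilizer finite or non-reductive. We expect Theorem \ref{thm:main} to hold for all $G$.
\end{rem}

\end{document}
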